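\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\ot}{\otimes}
\newcommand{\hf}{\tfrac12}

\title{Closed projective minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that each of the three classical classes of projective minimal surfaces, namely the generic, Godeaux-Rozet and Demoulin surfaces, contains infinitely many projectively distinct embedded real-analytic tori which are not ruled. The generic tori are nonlinear superpositions of two ruled surfaces, for which we solve the period problem. We also show that any compact asymptotic rectangle on a projective minimal surface is a $C^2$ limit of pieces of immersed projective minimal tori. Finally, we construct explicit embedded tori which are generic discrete projective minimal surfaces in the sense of McCarthy and Schief.
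\end{abstract}

\section{Introduction}

Most classical geometries possess a simplest invariant variational problem for surfaces. In projective geometry, this problem goes back to Thomsen \cite{Th}, and its solutions are the projective minimal surfaces. Their local theory, including the division into generic, Godeaux-Rozet and Demoulin surfaces, is recorded in Bol's monograph \cite{Bol}. The underlying equations are integrable \cite{FS,Fe} and express the harmonicity of the congruence of Lie quadrics \cite{BH,Ko}. A discrete theory has been developed by McCarthy and Schief \cite{MS}, and its Lax pair is due to Schief and Szereszewski \cite{SS}.

The first global question about such a problem is whether it has closed solutions other than the obvious ones. For constant mean curvature, this was Hopf's problem, which was settled by Wente's immersed tori \cite{We}. In projective geometry, the convex case has been studied by Sasaki \cite{Sa} and Pogorelov \cite{Po}, and the only closed strongly convex projective minimal surfaces are ellipsoids \cite{Sa}. In the hyperbolic case, with which \cite{FS,MS,SS} are concerned, closed surfaces are plentiful, since one may perturb the hyperboloid \cite{OT}. The obvious solutions are the quadrics and ruled surfaces. Their projective area element vanishes identically, and the classical theory excludes them. To the best of our knowledge, no other closed example has been recorded, either continuous or discrete.

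Here, we show that all three classical classes contain non-ruled tori which are real-analytic and, in contrast to Wente's tori, embedded (Theorem \ref{main}). The principal case is the generic one, which occupies Section 3. The other two are treated in Section 4. We then prove that every compact asymptotic rectangle on a projective minimal surface is approximated, together with its Lie quadrics, by pieces of closed immersed projective minimal surfaces (Theorem \ref{runge}). Embedded discrete tori of generic type are given in Theorem \ref{discrete}. We do not attempt to classify the closed surfaces.

Our local tool is the nonlinear d'Alembert formula for Lorentz harmonic maps, which is due to Krichever \cite{Kr} (see also \cite{DIT,BS}). We derive the version that we need. The linearisation of commuting flows in Section 3 follows the usual pattern of finite-type theory (cf.\ \cite{BFPP}), while Sections 4 and 5 borrow accessibility \cite{Kre} and rapid switching from control theory. The new work consists in closing the periods while keeping the loop group factorisation, and hence the surface, free of singularities.

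\section{Projective minimal surfaces}

\subsection{The classical equations}

All surfaces are immersed in the real projective space $\PP^3$ and are hyperbolic. In asymptotic coordinates $(x,y)$, suitable homogeneous coordinates $\br\in\R^4$ obey
\begin{equation}\label{gw}
 \br_{xx}=p\br_y+\hf(V-p_y)\br,\qquad \br_{yy}=q\br_x+\hf(W-q_x)\br .
\end{equation}
The surface is projective minimal, that is, critical for $\iint pq\,dxdy$, if and only if
\begin{equation}\label{el}
 p_{yyy}-2p_yW-pW_y=0,\qquad q_{xxx}-2q_xV-qV_x=0
\end{equation}
(see \cite{Th,Fe}). The compatibility conditions of \eqref{gw} state that the two left-hand sides in \eqref{el} are equal and that $W_x=2qp_y+pq_y$, $V_y=2pq_x+qp_x$. The functions
\[
 \alpha=p^2W-pp_{yy}+\hf p_y^2,\qquad \beta=q^2V-qq_{xx}+\hf q_x^2
\]
define projectively invariant differentials $\alpha\,dx^4$ and $\beta\,dy^4$. All of the above remains meaningful at zeros of $pq$, which we allow.

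\begin{definition}
A surface is nowhere ruled if $pq\neq0$ on a dense set. A nowhere ruled projective minimal surface is
\begin{itemize}
\item[(a)] generic if $\alpha\beta\ne0$ everywhere,
\item[(b)] of Godeaux-Rozet type if one of $\alpha,\beta$ vanishes identically and the other nowhere,
\item[(c)] of Demoulin type if $\alpha=\beta=0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
In any $C^1$ neighbourhood of the hyperboloid, each of the classes (a), (b), (c) contains infinitely many projectively inequivalent embedded real-analytic tori.
\end{theorem}

\subsection{Frames}

We write $\R^4=\R^2\ot\R^2$, so that the hyperboloid is $Q_0=\{[\xi\ot\eta]\}$. Identity matrices are denoted by $1$, and
\[
 N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad I=N^T-N,\quad S=N^T+N,
\]
\[
 J_1=\hf I\ot1,\qquad J_2=1\ot\hf I,\qquad \varphi\cdot J=\varphi_1J_1+\varphi_2J_2 .
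\]
Thus, $e^{2\pi J_i}=-1$. A bar marks a quantity associated with the $y$ direction and never means complex conjugation. We have $\mathfrak{sl}_4=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k=\mathfrak{sl}_2\ot1+1\ot\mathfrak{sl}_2$ and $\mathfrak p=\mathfrak{sl}_2\ot\mathfrak{sl}_2$. For traceless $A,A_1,A_2$,
\begin{equation}\label{comm}
 [N\ot A,A_1\ot A_2]=\hf\operatorname{tr}(AA_2)\,[N,A_1]\ot1+\hf\operatorname{tr}(NA_1)\,1\ot[A,A_2].
\end{equation}

\begin{lemma}\label{frame}
Suppose that the system
\begin{equation}\label{lax}
\begin{split}
 F^{-1}F_x&=U\ot1+1\ot C+\lambda N\ot A,\\
 F^{-1}F_y&=\bar C\ot1+1\ot\bar U+\lambda^{-1}B\ot N
\end{split}
\end{equation}
is compatible for all $\lambda\neq0$. Here, the coefficients take values in $\mathfrak{sl}_2(\R)$, the matrices $C,\bar C$ are upper triangular and $U_{21},\bar U_{21}>0$. Then, for any real solution $F$ at $\lambda=1$, the map $\br=F(e_1\ot e_1)$ is a projective minimal surface in asymptotic coordinates, with Lie quadrics $FQ_0$ and
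\[
 \alpha=-2U_{21}^2\det A,\qquad \beta=-2\bar U_{21}^2\det B .
\]
On an arc of a $y$-line, $p$ vanishes identically if and only if $A$ does, and similarly for $q$ and $B$ on $x$-lines. Every projective minimal surface defined on a coordinate rectangle arises in this way.
\end{lemma}

\begin{proof}
Right multiplication of $F$ by a tensor product of upper triangular matrices in $SL_2$ preserves $[\br]$, $FQ_0$ and the form of \eqref{lax}. It also preserves the stated expressions for $\alpha$ and $\beta$. We use it to achieve $U=N^T+\hf VN$ and $\bar U=N^T+\hf WN$, and set $p=A_{21}$, $q=B_{21}$.

By \eqref{comm}, compatibility at order $\lambda^0$ gives
\[
 U_y-\bar C_x=[U,\bar C]+\hf p[N,B].
\]
The lower left and diagonal entries show that $\bar C=\hf pqN$. Likewise, $C=\hf pqN$. At order $\lambda$, we obtain $A_y=[A,\bar U]$, which is equivalent to
\begin{equation}\label{A}
 A=\begin{pmatrix}-\hf p_y&\hf(pW-p_{yy})\\ p&\hf p_y\end{pmatrix}
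\end{equation}
together with \eqref{el}$_1$. The order $\lambda^{-1}$ is analogous.

It follows that $\br$ obeys \eqref{gw} and that $F$ maps $e_2\ot e_1$, $e_1\ot e_2$, $e_2\ot e_2$ to $\br_x$, $\br_y$, $\br_{xy}-\hf pq\br$. Hence, the surface is immersed and hyperbolic, and $FQ_0$ is the Lie quadric in its classical parametrisation (see \cite[Section 2]{MS}). Moreover, $-2\det A=\alpha$.

Conversely, for a solution of \eqref{gw}, this frame satisfies \eqref{lax} at $\lambda=1$. If \eqref{el} holds then the scaling $(p,q)\to(\lambda p,q/\lambda)$ preserves the compatibility conditions and inserts $\lambda$.
\end{proof}

Let $\mathfrak c$ be the contact element (point and tangent plane) of $Q_0$ at $[e_1\ot e_1]$. The contact elements of the surface in Lemma \ref{frame} are then $F\mathfrak c$. We measure distances in the round metric, for which $e^{\varphi\cdot J}$ is an isometry.

\begin{lemma}\label{graph}
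Consider an immersion of $\R^2/2\pi\mathbb Z^2$ whose contact element at each $\varphi$ is sufficiently close to $e^{\varphi\cdot J}\mathfrak c$. Then, it is an embedding onto a $C^1$ small normal graph over $Q_0$.
\end{lemma}

\begin{proof}
Its composition with the nearest point projection onto $Q_0$ is a local diffeomorphism, and hence a covering. This covering is homotopic to the diffeomorphism $\varphi\mapsto[e^{\varphi\cdot J}e_1\ot e_1]$, so that it has one sheet.
\end{proof}

\subsection{Superposition of ruled surfaces}

Let $\Lambda$ be the Banach Lie group of matrix Laurent series $g(\lambda)$ with real coefficients which converge absolutely on $|\lambda|=1/5$ and satisfy
\[
 \det g=1,\qquad g(-\lambda)^T(I\ot I)g(\lambda)=I\ot I .
\]
Its Lie algebra consists of the series with even coefficients in $\mathfrak k$ and odd coefficients in $\mathfrak p$. Let $\Lambda^+$ ($\Lambda^-$) be the subgroup of series without negative (positive) powers whose constant term lies in $SL_2(\R)\ot SL_2(\R)$. The big cell $\mathcal B=\Lambda^+\Lambda^-$ is open, and each of its elements has a unique Birkhoff factorisation
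\begin{equation}\label{birk}
 h_+h_-^{-1},\qquad h_\pm\in\Lambda^\pm,\quad h_-(\infty)=1,\quad h_+(0)=\kappa_1\ot\kappa_2 .
\end{equation}
The factors depend analytically on the element. These standard facts follow from the inverse function theorem and Liouville's theorem. The sign ambiguity of $\kappa_2$ is projectively irrelevant.

\begin{lemma}\label{sup}
Let $j,k\in\R$, let $A(x),B(y)$ be traceless, and let $g(x),\bar g(y)\in\Lambda$ satisfy $g(0)=1$ and
\begin{equation}\label{waves}
\begin{split}
 g^{-1}g_x&=J_1+jJ_2+\lambda N\ot A(x),\\
 \bar g^{-1}\bar g_y&=kJ_1+J_2+\lambda^{-1}B(y)\ot N .
\end{split}
\end{equation}
Wherever $\bar g^{-1}g$ has a factorisation \eqref{birk}, the value at $\lambda=1$ of
\begin{equation}\label{F}
 F=g\,h_-\,(1\ot\kappa_2^{-1})
\end{equation}
is a frame of a projective minimal surface with $\alpha=-\hf\det A$ and $\beta=-\hf\det B$. The function $p$ vanishes on an arc of the line $x=x_0$ if and only if $A(x_0)=0$, and similarly for $q$ and $B$.
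\end{lemma}

\begin{proof}
Since $g$ is entire, $F$ extends holomorphically to $1/5<|\lambda|<\infty$. For $\hat F=gh_-=\bar gh_+$, we have
\[
 \hat F^{-1}\hat F_x=h_-^{-1}g^{-1}g_xh_-+h_-^{-1}(h_-)_x=h_+^{-1}(h_+)_x .
\]
Hence, only the powers $\lambda^0$ and $\lambda^1$ occur. With $h_-=1+\lambda^{-1}h_1+\cdots$, where $h_1\in\mathfrak p$, the coefficient of $\lambda$ is $N\ot A$ and the constant term is
\[
 J_1+jJ_2+[N\ot A,h_1]=\kappa_1^{-1}\kappa_{1x}\ot1+1\ot\kappa_2^{-1}\kappa_{2x}.
\]
Commutators with $N$ are upper triangular. Thus, by \eqref{comm}, the matrix $U=\kappa_1^{-1}\kappa_{1x}$ has $U_{21}=\hf$, and
\[
 F^{-1}F_x=U\ot1+\lambda N\ot\kappa_2A\kappa_2^{-1}.
\]
Since $F=\bar g\,h_+h_+(0)^{-1}(\kappa_1\ot1)$, the same argument applies in the $y$ direction. Lemma \ref{frame} now gives the result.
\end{proof}

Each of $g,\bar g$ alone describes a ruled surface. We call the surface \eqref{F} their superposition.

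\section{Embedded tori of generic type}

\subsection{Two equivariant ruled surfaces}

We take the right-hand sides of \eqref{waves} to be the constant loops
\[
 X=J_1+jJ_2+\lambda j\sqrt\sigma\,N\ot H,\qquad
 \bar X=kJ_1+J_2+\lambda^{-1}k\sqrt{\bar\sigma}\,H\ot N,
\]
where $j$ is large and positive and
\begin{equation}\label{range}
 k=-j/\rho,\qquad \hf\le\rho\le2,\qquad 0<\sigma\le15,\qquad 0<\bar\sigma\le\tfrac1{100}.
\end{equation}
All estimates in this section are uniform in these parameters. We set
\[
 \zeta=\lambda^2,\qquad \omega=\sqrt{1+\sigma\zeta},\qquad \bar\omega=\sqrt{1+\bar\sigma/\zeta}
\]
and denote the values of $\omega,\bar\omega$ at $\lambda=1$ by $\Omega,\bar\Omega$.

\begin{lemma}\label{diag}
There exists $P\in\Lambda^+$ with $P(0)=1$ such that
\[
 D:=PXP^{-1}=\omega_1(\zeta)J_1+\omega_2(\zeta)J_2,
\]
where $\omega_1^2+\omega_2^2=1+j^2$ and
\begin{gather}
 \omega_1=\omega+O(j^{-2}),\qquad \omega_2=j-\frac{\sigma\zeta}{2j}+O(j^{-2}),\label{om}\\
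 P=(d\ot1)(1-\lambda\sqrt\sigma\,N\ot S)+O(j^{-1}),\quad d=\operatorname{diag}(\omega^{-1/2},\omega^{1/2}).\label{P}
\end{gather}
By continuation along the real axis, these formulae also hold at $\lambda=1$.
\end{lemma}

\begin{proof}
We have $[S,I]=2H$, $[N,I]=H$ and $NIN=N$. Hence, conjugation by $1-\lambda\sqrt\sigma N\ot S$ takes $X$ to
\[
 \hf(N^T-\omega^2N)\ot1+jJ_2-\hf\lambda\sqrt\sigma\,H\ot S .
\]
Subsequent conjugation by $d\ot1$ changes the first term to $\omega J_1$ and leaves the others unchanged.

The involution $\mathsf H=H\ot H$ anticommutes with $J_2$, and $\mathsf HJ_2=-\hf H\ot S$. The matrices $\mathsf H,J_1,J_2$ preserve the two eigenspaces of $I\ot I$, on which $J_1=\pm J_2$. On these eigenspaces, the conjugated matrix is
\[
 (j\pm\omega+\lambda\sqrt\sigma\,\mathsf H)J_2=\nu_\pm\, e^{t_\pm\mathsf H}J_2e^{-t_\pm\mathsf H},
\]
where
\[
 \tanh2t_\pm=\frac{\lambda\sqrt\sigma}{j\pm\omega},\qquad \nu_\pm=j\sqrt{1\pm2\omega/j+1/j^2}.
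\]
The matrix $\mathsf T$ which restricts to $t_\pm\mathsf H$ is a combination of $H\ot H$ and $S\ot S$ whose coefficients are odd in $\lambda$ and of order $1/j$. We may therefore take
\[
 P=e^{-\mathsf T}(d\ot1)(1-\lambda\sqrt\sigma N\ot S),\qquad \omega_2\pm\omega_1=\nu_\pm .
\]
All expressions are analytic for $|\lambda|\le1/4$ and for $0\le\lambda\le1$. Expansion in $1/j$ gives the estimates there and, by Cauchy's inequalities, in the norm of $\Lambda$.
\end{proof}

The proof is equally valid for large negative $j$. We interchange the tensor factors and replace $(\lambda,j,\sigma)$ by $(1/\lambda,k,\bar\sigma)$. This gives $\bar P\in\Lambda^-$ for which $\bar D=\bar P\bar X\bar P^{-1}$ is a combination of $J_1,J_2$, with
\begin{equation}\label{Pbar}
 \bar P=1+O(\sqrt{\bar\sigma}),\qquad \bar D=\Big(k-\frac{\bar\sigma}{2k\zeta}\Big)J_1+\bar\omega J_2+O(j^{-2}).
\end{equation}
The loops $X$ and $\bar X$ do not commute, but $D$ and $\bar D$ do. This suggests that we superpose
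\begin{equation}\label{choice}
 g=e^{xX},\quad \bar g=P^{-1}\bar Pe^{y\bar X},\qquad\mbox{for which}\qquad \bar g^{-1}g=\bar P^{-1}e^{xD-y\bar D}P .
\end{equation}

\subsection{The frequency matrix}

We now split $xD-y\bar D$ into two parts which may be absorbed by the Birkhoff factors and a remainder which consists of two angles.

\begin{lemma}\label{split}
For large $j$, there exist $Z$ and $\bar Z$ in the Lie algebras of $\Lambda^-$ and $\Lambda^+$ respectively, and $\theta\in\R^2$, with the following properties. They are linear in $(x,y)$ and continuous in the parameters, and
\begin{equation}\label{cousin}
 xD-y\bar D=PZP^{-1}+\bar P\bar Z\bar P^{-1}+\theta\cdot J,
\end{equation}
where each term is a combination of $J_1,J_2$. Moreover, $Z(\infty)\in\R\,N\ot1$ and $\bar Z(0)\in\R\,1\ot N$. The relation
\begin{equation}\label{phi}
 P(xX-Z)P^{-1}\big|_{\lambda=1}=\varphi\cdot J+\theta_2J_2
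\end{equation}
defines a linear map $(x,y)\mapsto\varphi$ of determinant $\Omega\bar\Omega+O(1/j)$, and $\theta=M\varphi$, where
\begin{equation}\label{M}
 M=\begin{pmatrix}\dfrac{2\rho+\sigma}{2\rho\Omega}&\dfrac{j}{\rho\bar\Omega}\\[4mm] \dfrac j\Omega&-\dfrac{2+\rho\bar\sigma}{2\bar\Omega}\end{pmatrix}+O(j^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal W=\mathcal W_-\oplus\R\oplus\mathcal W_+$ be the algebra of real Laurent series in $\zeta$ which converge absolutely on $|\lambda|=1/5$, split according to the sign of the exponent. For $a,b\in\mathcal W_-$, set
\[
 Z=aX+b\big(2X^3+\tfrac32(1+j^2)X\big).
\]
Odd powers of $X$ lie in the Lie algebra of $\Lambda$. Since $N^2=0$, the polynomial $X^3$ has degree two in $\lambda$, with leading coefficient $\hf\sigma j^2N\ot1$. Hence, $Z$ has no positive powers and $Z(\infty)\in\R\,N\ot1$. On cubing $D$, we find that
\[
 PZP^{-1}=z_1J_1+z_2J_2,\qquad z_i=\omega_i(a+b\omega_i^2).
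\]

We use $u=a+b$ and $v=j(a+j^2b)$ as unknowns, so that $b=(v/j-u)/(j^2-1)$. With $w=\omega_1^2-1=j^2-\omega_2^2=\sigma\zeta+O(j^{-2})$, we obtain
\begin{equation}\label{z}
\begin{split}
 z_1&=\omega_1(u+bw)=\omega u+O(j^{-2}),\\
 z_2&=\omega_2(v/j-bw)=v+\sigma\zeta u/j+O(j^{-2}).
\end{split}
\end{equation}
The errors are linear operators in $(u,v)$ of the indicated norm. The same formulae hold at $\lambda=1$, since evaluation there is bounded on $\R\oplus\mathcal W_-$.

We construct $\bar Z$ in the same way from $\bar u,\bar v\in\mathcal W_+$, and set $\theta_1=\vartheta_1-ky$, $\theta_2=\vartheta_2+jx$. The two components of \eqref{cousin} become
\begin{align}
 \omega u+\bar v+\vartheta_1+\frac{\bar\sigma\bar u}{k\zeta}&=x\omega+\frac{\bar\sigma y}{2k\zeta}+O(j^{-2}),\label{c1}\\
 \bar\omega\bar u+v+\vartheta_2+\frac{\sigma\zeta u}{j}&=-y\bar\omega-\frac{\sigma\zeta x}{2j}+O(j^{-2}),\label{c2}
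\end{align}
with errors linear in the unknowns and in $(x,y)$.

Since $\omega^{\pm1}\in\R\oplus\mathcal W_+$, the map $(u,\bar v,\vartheta_1)\mapsto\omega u+\bar v+\vartheta_1$ is an isomorphism onto $\mathcal W$. Indeed, $u$ is recovered by dividing by $\omega$ and projecting onto $\mathcal W_-$. The analogous statement holds for \eqref{c2}. The system is an $O(1/j)$ perturbation of these isomorphisms. It therefore has a unique solution, which is uniformly bounded and continuous in the parameters. At leading order,
\[
 u,\bar u=O(j^{-1}),\qquad \vartheta_1=x+O(j^{-1}),\qquad \vartheta_2=-y+O(j^{-1}).
\]

The last terms on the left of \eqref{c1}, \eqref{c2} are thus $O(j^{-2})$. The same projections now yield
\[
 u=\frac{\bar\sigma y}{2k\zeta}+O(j^{-2}),\qquad \bar u=-\frac{\sigma\zeta x}{2j}+O(j^{-2}),
\]
and \eqref{c2} gives
\[
 v+\vartheta_2=-y\bar\omega+\frac{\sigma x}{2j}\,\zeta(\bar\omega-1)+O(j^{-2}).
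\]
All terms of the last equation lie in $\R\oplus\mathcal W_-$, so that it may be evaluated at $\zeta=1$. By \eqref{phi}, we have $\varphi_1=x\omega_1-z_1$ and $\varphi_2=x\omega_2-z_2-\theta_2$ at this point. Hence, by \eqref{om} and \eqref{z},
\[
 \varphi_1=\Omega\Big(x-\frac{\bar\sigma y}{2k}\Big)+O(j^{-2}),\qquad
 \varphi_2=\bar\Omega\Big(y-\frac{\sigma x}{2j}\Big)+O(j^{-2}).
\]
Inversion gives
\[
 x=\frac{\varphi_1}{\Omega}+\frac{\bar\sigma\varphi_2}{2k\bar\Omega}+O(j^{-2}),\qquad
 y=\frac{\varphi_2}{\bar\Omega}+\frac{\sigma\varphi_1}{2j\Omega}+O(j^{-2}).
\]
Substitution into $\theta=(x-ky,\,jx-y)+O(j^{-1})$ produces \eqref{M}.
\end{proof}

\subsection{The closing conditions}

The surface will close if $M$ is an integer matrix. The following solution is not a small amplitude perturbation of the quadric, since $\sigma$ is close to $6+4\sqrt3$. However, $\bar\sigma$ is small, and this will be enough to exclude singularities.

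\begin{lemma}\label{close}
For any sufficiently small $\bar\sigma_*>0$, there exists a sequence of parameters in the range \eqref{range}, with $j\to\infty$, $\bar\sigma\to\bar\sigma_*$ and $\sigma$ tending to a positive limit, for which
\[
 M=\begin{pmatrix}2&m_2\\ m_1&-1\end{pmatrix},\qquad m_1,m_2\in\mathbb Z .
\]
\end{lemma}

\begin{proof}
As $j\to\infty$, the triple $(M_{11},-M_{22},M_{21}/M_{12})$ converges uniformly to
\[
 \Psi(\rho,\Omega,\bar\Omega)=\left(\frac{2\rho+\Omega^2-1}{2\rho\Omega},\ \frac{2+\rho(\bar\Omega^2-1)}{2\bar\Omega},\ \frac{\rho\bar\Omega}{\Omega}\right).
\]
The equations $\Psi_1=2$, $\Psi_2=1$ hold on the curve
\[
 \bar\Omega=\frac2\rho-1,\qquad \Omega=2\rho+\sqrt{4\rho^2-2\rho+1}.
\]
For $\rho$ slightly less than $1$, this curve lies in the interior of \eqref{range}, and $\bar\sigma$ takes all small positive values. There,
\[
 \partial_\Omega\Psi_1=\frac{\Omega^2+1-2\rho}{2\rho\Omega^2}>0,\qquad \partial_\Omega\Psi_2=0,\qquad \partial_\rho\Psi_2=\frac{\bar\sigma}{2\bar\Omega}>0,
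\]
so that $d\Psi_1$ and $d\Psi_2$ are independent. Along the curve, $\Psi_3=(2-\rho)/\Omega$ has negative derivative in $\rho$. Thus, $\Psi$ is a local diffeomorphism at the point $(\rho_*,\Omega_*,\bar\Omega_*)$ of the curve which corresponds to $\bar\sigma_*$.

Choose integers $m_1,m_2\to\infty$ such that $m_1/m_2$ tends to the value of $\Psi_3$ at this point, and put $j=m_1\tau$. The continuous maps
\[
 (\rho,\Omega,\bar\Omega,\tau)\mapsto(M_{11},\,-M_{22},\,M_{21}/M_{12},\,M_{21}/m_1)
\]
converge uniformly near $(\rho_*,\Omega_*,\bar\Omega_*,\Omega_*)$ to the local diffeomorphism $(\Psi,\tau/\Omega)$. By the invariance of the Brouwer degree, they eventually take the value $(2,1,m_1/m_2,1)$ in any given ball about this point.
\end{proof}

\subsection{Regularity and embeddedness}

We now prove Theorem \ref{main} for the class (a).

\begin{proof}
By \eqref{choice} and \eqref{cousin},
\[
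 \bar g^{-1}g=e^{\bar Z}\,\Gamma(\theta)\,e^{Z},\qquad \Gamma(\theta)=\bar P^{-1}e^{\theta\cdot J}P .
\]
The loop $e^{\theta\cdot J}P\in\Lambda^+$ and its inverse are uniformly bounded. Hence, by \eqref{Pbar}, $\Gamma=e^{\theta\cdot J}P\,(1+O(\sqrt{\bar\sigma}))$. If $\bar\sigma$ lies below a threshold independent of $j$ and $\theta$ then $\Gamma$ has a factorisation $\Gamma_+\Gamma_-^{-1}$ as in \eqref{birk}, with
\begin{equation}\label{est}
 \Gamma_-=1+O(\sqrt{\bar\sigma}),\qquad \Gamma_+(0)=\mu_1\ot\mu_2=e^{\theta\cdot J}+O(\sqrt{\bar\sigma}).
\end{equation}
Thus, $\bar g^{-1}g\in\mathcal B$ for all $(x,y)\in\R^2$, with factors
\[
 h_+=e^{\bar Z}\Gamma_+e^{Z(\infty)},\qquad h_-=e^{-Z}\Gamma_-e^{Z(\infty)} .
\]
Lemma \ref{sup} provides a real-analytic projective minimal immersion of the whole plane. It is generic, since
\[
 \alpha=\hf\sigma j^2>0,\qquad \beta=\hf\bar\sigma k^2>0 .
\]

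We have $1\ot\kappa_2=e^{\bar Z(0)}(1\ot\mu_2)$. On applying the constant projective transformation $P(1)$ and using \eqref{phi}, the frame \eqref{F} at $\lambda=1$ becomes
\[
 e^{\varphi\cdot J}\,G(\theta)\,e^{Z(\infty)-\bar Z(0)},\qquad G(\theta)=e^{\theta_2J_2}P(1)\Gamma_-(1)(1\ot\mu_2^{-1}).
\]
The last exponential fixes $\mathfrak c$, so that the contact elements of the surface are $e^{\varphi\cdot J}G(M\varphi)\mathfrak c$. Up to sign, $G$ is $2\pi$-periodic in $\theta_1$ and $\theta_2$. For the parameters of Lemma \ref{close}, the immersion therefore descends to the torus $\varphi\in\R^2/2\pi\mathbb Z^2$.

By \eqref{P} and \eqref{est},
\[
 \pm G=(d\ot1)\big(1-\sqrt\sigma\,N\ot e^{\theta_2I/2}Se^{-\theta_2I/2}\big)+O(\sqrt{\bar\sigma}+j^{-1}).
\]
The leading term and its inverse are bounded. The leading term fixes $[e_1\ot e_1]$ and the span of $e_1\ot e_1$, $e_2\ot e_1$, $e_1\ot e_2$, that is, it fixes $\mathfrak c$. By Lemma \ref{graph}, the torus is embedded and as close to $Q_0$ as we please, provided that $\bar\sigma_*$ is small and $j$ is large.

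Finally, the coordinate area of the torus tends to $4\pi^2/(\Omega_*\bar\Omega_*)$. The projective invariant $\iint(\alpha\beta)^{1/4}dxdy$ thus tends to infinity with $j$, so that infinitely many of these tori are inequivalent.
\end{proof}

\section{Embedded tori of Godeaux-Rozet and Demoulin type}

\subsection{Nilpotent data}

From now on, $j=k=0$ and $\bar g(0)=1$. We write $g=\gamma e^{xJ_1}$ and $\bar g=\bar\gamma e^{yJ_2}$, so that
\begin{equation}\label{gamma}
 \gamma^{-1}\gamma_x=\lambda N(x)\ot A(x),\qquad \bar\gamma^{-1}\bar\gamma_y=\lambda^{-1}B(y)\ot N(y),
\end{equation}
where
\[
 N(x)=e^{xI/2}Ne^{-xI/2}=\hf(S\cos x-H\sin x-I).
\]
The loop $\bar g^{-1}g$ lies in $\mathcal B$ if and only if $\bar\gamma^{-1}\gamma$ does. In terms of the factorisation \eqref{birk} of the latter, the frame \eqref{F} is
\begin{equation}\label{Phi}
 F=\Phi\,e^{xJ_1+yJ_2},\qquad \Phi=\gamma\,h_-\,(1\ot\kappa_2^{-1}).
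\end{equation}

We shall use two elementary facts and their counterparts for $\bar\gamma$.
\begin{itemize}
\item[(F1)] If $A=a(x)N_0$ on $[x_0,x_1]$, where $N_0$ is a constant nilpotent matrix, then
\[
 \gamma(x_1)=\gamma(x_0)\Big(1+\lambda\int_{x_0}^{x_1}a(x)N(x)\,dx\ot N_0\Big).
\]
The integral takes any prescribed value in $\mathfrak{sl}_2(\R)$ for a suitable smooth $a$ supported in $(x_0,x_1)$. It vanishes if $a$ is orthogonal to $1,\cos x,\sin x$.
\item[(F2)] On a compact interval, let $A^\nu$ be uniformly bounded and suppose that $\int_0^x(A^\nu-A)\to0$ uniformly. Then, $\gamma^\nu\to\gamma$ uniformly, both in $\Lambda$ and at $\lambda=1$. The convergence is uniform over bounded families of data.
\end{itemize}
The first follows from $N_0^2=0$, and the second from integration by parts and Gronwall's inequality.

\begin{lemma}\label{per}
Let $A$ be a sufficiently small trigonometric polynomial whose monodromy $\chi=\gamma(2\pi)$ satisfies
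\begin{equation}\label{mono}
 \chi(1)=1,\qquad \chi(\lambda)=1+O(\lambda^3).
\end{equation}
Let $B=\epsilon\cos(ly)N$, where $l\ge2$ is an integer and $\epsilon$ is small. Then, the superposition is an embedded real-analytic torus. It tends to $Q_0$ in $C^1$ as $A,B\to0$ uniformly.
\end{lemma}

\begin{proof}
On $[0,2\pi]^2$, the loops $\gamma,\bar\gamma$ are close to $1$. Hence, the factorisation exists there and $\Phi|_{\lambda=1}$ is close to $1$.

By (F1), $\bar\gamma^{\pm1}$ is $2\pi$-periodic and of degree at most one in $\lambda^{-1}$. Thus, $\bar\gamma^{-1}\chi\bar\gamma$ lies in $\Lambda^+$ and equals $1$ at $\lambda=0$. Since $\gamma(x+2\pi)=\chi\gamma(x)$, a shift of $x$ by $2\pi$ multiplies $\bar\gamma^{-1}\gamma$ on the left by this loop. The factorisation therefore exists everywhere, and $h_-$ and $\kappa_2$ are doubly periodic. As $\chi(1)=1$, so is $\Phi|_{\lambda=1}$, and Lemma \ref{graph} applies.
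\end{proof}

\subsection{Solution of the monodromy conditions}

We now prove Theorem \ref{main} for the classes (b) and (c).

\begin{proof}
For (c), we take $A=\epsilon\cos(2x)N$. Then, $\chi=1$ by (F1), and $\alpha=\beta=0$.

For (b), we need an arbitrarily small trigonometric polynomial $A$ which satisfies \eqref{mono} and has $\det A<0$ everywhere. Let $\mathcal G$ be the product of $SL_4(\R)$ and the group of $2$-jets at $\lambda=0$ of loops in $\Lambda^+$ with constant term $1$. Let $\mathcal E(A)\in\mathcal G$ consist of $\chi(1)$ and the $2$-jet of $\chi$. We have to solve $\mathcal E(A)=1$.

The Lie algebra $\mathfrak{sl}_4\oplus(\lambda\mathfrak p\oplus\lambda^2\mathfrak k)$ of $\mathcal G$ has dimension $30$. It is generated by the elements $(\xi,\lambda\xi)$, where $\xi=A_1\ot N_0$ with $A_1$ traceless and $N_0$ nilpotent. Indeed, these $\xi$ span $\mathfrak p$, and $[\mathfrak p,\mathfrak p]=\mathfrak k$, $[\mathfrak k,\mathfrak p]=\mathfrak p$. Thus, brackets of length three and four span $\mathfrak{sl}_4\oplus0$, and those of length one and two supply the rest.

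By the accessibility lemma \cite{Kre}, there are generators $\Xi_1,\dots,\Xi_{30}$ of this kind such that
\[
 \Pi(t)=e^{t_1\Xi_1}\cdots e^{t_{30}\Xi_{30}}
\]
has rank $30$ at some point. (As long as the rank is smaller, it can be raised by appending a factor, since a submanifold tangent to all generating vector fields is tangent to their brackets.) By analyticity, such points $t^0$ exist arbitrarily close to $0$. The map $t\mapsto\Pi(t)\Pi(t^0)^{-1}$ takes a small ball about $t^0$ diffeomorphically onto a neighbourhood of $1$.

By (F1), the $60$ exponential factors of this map can be realised on $60$ consecutive subintervals of $[0,2\pi]$. This gives smooth periodic data $A_t$, affine in $t$, with $\mathcal E(A_t)=\Pi(t)\Pi(t^0)^{-1}$. Given $\eta>0$, we choose $t^0$ and the ball so small that $\|A_t(x)\|<\eta$ in the operator norm.

Now replace the finitely many coefficient functions of $A_t$ by uniformly close trigonometric polynomials, and add
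\[
 3\eta\,(H\cos\nu x+S\sin\nu x)
\]
for a large integer $\nu$. By (F2), the map $t\mapsto\mathcal E$ changes arbitrarily little on the ball. By the invariance of the degree, it still takes the value $1$. The corresponding $A$ differs from $3\eta$ times a reflection by a matrix of norm less than $2\eta$. Hence, $\det A<0$ everywhere, so that $\alpha>0$ and $\beta=0$.

In both cases, $A$ and $B$ have finitely many zeros, and the torus is nowhere ruled. There are exactly $2l$ lines $y=\mathrm{const}$ on which $q$ vanishes identically, while the corresponding number for $p$ does not depend on $l$. Hence, different values of $l$ give inequivalent tori.
\end{proof}

\begin{remark}
The Demoulin tori above are locally of a classical kind, namely surfaces whose asymptotic lines belong to linear complexes (see \cite{Fe}).
\end{remark}

\section{Approximation by closed surfaces}

The next theorem requires no smallness assumption and applies to surfaces of any type.

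\begin{theorem}\label{runge}
Let a smooth projective minimal surface be parametrised by asymptotic coordinates on a compact rectangle $R$. Then, there exist smooth, immersed, nowhere ruled projective minimal tori which contain pieces, parametrised by $R$, that converge to the given surface in $C^1(R)$. The Lie quadrics converge uniformly. When written locally as graphs, the pieces converge in $C^{2,s}$ for every $s<1$. The tori may be taken to be of Demoulin type.
\end{theorem}

\begin{proof}
We first represent the given surface as a superposition. Let $R=[0,x_*]\times[0,y_*]$. We reparametrise so that $V(x,0)=W(0,y)=-\hf$. For instance, the new $x$ is twice the polar angle of a fundamental pair of solutions of $\psi''=\hf V(x,0)\psi$. After a constant diagonal gauge transformation, $U(x,0)=\bar U(0,y)=\hf I$ in \eqref{lax}. A further upper triangular gauge transformation $b_1(y)\ot b_2(x)$ achieves $C(x,0)=\bar C(0,y)=0$.

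We normalise $F(0,0)=1$. Then, $g=F(x,0)$ and $\bar g=F(0,y)$ satisfy \eqref{waves} with $j=k=0$. Integration of \eqref{lax} along the coordinate lines shows that $\bar g^{-1}F\in\Lambda^+$ and $g^{-1}F\in\Lambda^-$. Hence, $\bar g^{-1}g\in\mathcal B$ on $R$. Let $\mu_1\ot\mu_2$ and $\bar\mu_1\ot\bar\mu_2$ be the constant terms of these two loops. Then, $\mu_2$ and $\bar\mu_1$ are upper triangular, and \eqref{F} returns the frame $F(\bar\mu_1^{-1}\ot\mu_2^{-1})$. Thus, the superposition is the given surface.

By compactness, the curves $\gamma([0,x_*])$ and $\bar\gamma([0,y_*])$ have neighbourhoods $\mathcal U$ and $\bar{\mathcal U}$ in $\Lambda$ with $\bar{\mathcal U}^{-1}\mathcal U\subset\mathcal B$. We shall construct periodic solutions of \eqref{gamma} in these neighbourhoods. It suffices to treat $\gamma$.

Write $A=\sum_{i=1}^3a_iN_i$ in a basis of $\mathfrak{sl}_2(\R)$ which consists of nilpotent matrices. Let $\psi_i$ be a smooth $1$-periodic function of mean $1$ supported inside the $i$th third of the period, and set
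\[
 A^\nu(x)=\sum_{i=1}^3a_i(x)\,\psi_i(\nu x/x_*)\,N_i,\qquad 0\le x\le x_* .
\]
By (F2), $\gamma^\nu\to\gamma$ on $[0,x_*]$. This interval is the union of $3\nu$ consecutive intervals $\Delta_1,\dots,\Delta_{3\nu}$, on each of which (F1) applies.

We now undo these pieces in reverse order. Fix $L\in2\pi\mathbb Z$ with $L>2x_*$, and define
\[
 A^\nu\big(x+(3\nu+1-i)L\big)=-A^\nu(x),\qquad x\in\Delta_i .
\]
We set $A^\nu=0$ on the rest of $[0,(3\nu+1)L]$ and extend periodically. Since $N(x)$ is $2\pi$-periodic, (F1) shows that the translate of $\Delta_i$ contributes the inverse of the factor contributed by $\Delta_i$. The translates occur in order of decreasing $i$. Hence, $\gamma^\nu$ returns to $1$ and is periodic. Moreover, it stays within $O(1/\nu)$ of $\gamma^\nu([0,x_*])$, and therefore in $\mathcal U$ for large $\nu$.

It remains to remove the ruled regions. On each component of the interior of the zero set of $A^\nu$, we insert $\epsilon(\psi'''+\psi')N$. Here, $\psi$ is positive and analytic on the component and flat at its ends. The coefficient has isolated zeros in the component and is orthogonal to $1,\cos x,\sin x$. Hence, by (F1), $\gamma^\nu$ is unchanged outside the component. We choose the constants $\epsilon\neq0$ periodically and so small that $A^\nu$ remains smooth and uniformly bounded and that $\gamma^\nu$ changes by less than $1/\nu$. Now, $A^\nu\ne0$ on a dense set and $\det A^\nu=0$.

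The superposition of $\gamma^\nu$ and $\bar\gamma^\nu$ exists on all of $\R^2$ and, by \eqref{Phi}, is doubly periodic. By Lemma \ref{sup}, it is an immersed, nowhere ruled torus of Demoulin type.

On $R$, the frames $F^\nu$ converge uniformly at $\lambda=1$ and are uniformly Lipschitz. Hence, the Lie quadrics $F^\nu Q_0$ converge. Modulo $\br^\nu$, we have $\br^\nu_x=\hf F^\nu(e_2\ot e_1)$ and $\br^\nu_y=\hf F^\nu(e_1\ot e_2)$, which gives $C^1$ convergence in $\PP^3$. A surface has second-order contact with its Lie quadrics, so that the $2$-jet of a local graph function is a smooth function of the frame. The graph functions therefore converge in $C^2$ with uniformly Lipschitz second derivatives. By interpolation, they converge in $C^{2,s}$.
\end{proof}

\section{Closed discrete projective minimal surfaces}

We use the description of the discrete surfaces of \cite{MS} given in \cite[Sections 3 and 4]{SS}. In this section, subscripts on matrices denote unit increments of the lattice variables $n_1,n_2$. Let $E=\operatorname{diag}(0,1)$. After transposition, the canonical frame equations of \cite{SS} read
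\begin{equation}\label{dlax}
 F_1=F(\ell\ot1+\lambda E\ot A),\qquad F_2=F(1\ot\bar\ell+\lambda^{-1}B\ot E),
\end{equation}
where $A,B$ are traceless and $\ell,\bar\ell\in SL_2(\R)$ have vanishing upper left entry.

If \eqref{dlax} is compatible for all $\lambda$ then, at $\lambda=1$, the points $F(e_1\ot e_1)$ form a discrete projective minimal surface with lattice Lie quadrics $FQ_0$. It is generic, that is, neither of Godeaux-Rozet nor of Demoulin type, if $T=-\det A$ and $\bar T=-\det B$ do not vanish. No three consecutive vertices are collinear if the off-diagonal entries of $A$ and $B$ do not vanish.

Each quadrilateral bounds the patch of its Lie quadric which consists of the points $[F(\xi\ot\eta)]$ with $\xi,\eta$ in the closed first quadrant. Neighbouring patches have the same tangent planes along their common edge. We call a closed discrete surface embedded if these patches form an embedded surface.

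\begin{theorem}\label{discrete}
For any integers $m_1,m_2\ge2$, there exists a two-parameter family of embedded generic discrete projective minimal tori with $2m_1\times2m_2$ quadrilaterals, no three consecutive vertices of which are collinear.
\end{theorem}

\begin{proof}
For small $a,b$, put $c=(1-a^2b^2/16)^{-1/2}$ and $s=-abc/4$, so that $c^2-s^2=1$. For constants $f,\bar f$, let $\ell^0=cI+fE$ and $\bar\ell^0=cI+\bar fE$, and define
\begin{align*}
 \ell&=\ell^0+(-1)^{n_1+n_2}sS,& A&=(-1)^{n_1}a\,(\bar\ell^0-\hf\bar f),\\
 \bar\ell&=\bar\ell^0+(-1)^{n_1+n_2}sS,& B&=(-1)^{n_2}b\,(\ell^0-\hf f).
\end{align*}
Since $A_2=A$ and $B_1=B$, the compatibility conditions of \eqref{dlax} are
\[
 A\bar\ell_1=\bar\ell A,\qquad \ell B=B\ell_2,\qquad \ell\ot\bar\ell_1-\ell_2\ot\bar\ell=BE\ot EA-EB\ot AE .
\]
The first holds because $A$ commutes with $\bar\ell^0$ and anticommutes with $S$. The second is analogous. For the third, we use
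\[
 (\ell^0-\hf f)E=\hf(\ell^0-cS),\qquad E(\ell^0-\hf f)=\hf(\ell^0+cS)
\]
and their barred counterparts. These show that both sides are equal to
\[
 2(-1)^{n_1+n_2}s\,(S\ot\bar\ell^0-\ell^0\ot S).
\]
Thus, we obtain a discrete projective minimal surface with
\[
 T=a^2(\tfrac14\bar f^2-c^2),\qquad \bar T=b^2(\tfrac14f^2-c^2).
\]

Let $F(0,0)=1$, $\lambda=1$ and $\chi=F(2,0)$. The coefficients have period two, so that $F(n_1+2,n_2)=\chi F(n_1,n_2)$. If $\eta\in\mathbb C^2$ is an eigenvector of $A(0,0)$ with eigenvalue $\mu=\pm\sqrt T$ then $\chi$ acts on $\mathbb C^2\ot\eta$ as
\[
 \begin{pmatrix}0&s-c\\ c+s&f+\mu\end{pmatrix}\begin{pmatrix}0&-c-s\\ c-s&f-\mu\end{pmatrix}.
\]
This matrix has determinant $1$ and trace $f^2-T-2c^2-2s^2$. Hence, if $T\bar T\ne0$ and
\begin{equation}\label{dclose}
\begin{split}
 f^2-T-2c^2-2s^2&=2\cos(\pi/m_1),\\
 \bar f^2-\bar T-2c^2-2s^2&=2\cos(\pi/m_2)
\end{split}
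\end{equation}
then $\chi^{m_1}=-1$, and similarly in the $n_2$ direction. The surface then closes.

At $a=b=0$, the system \eqref{dclose} has the solution $f=2\cos(\pi/2m_1)$, $\bar f=2\cos(\pi/2m_2)$, with Jacobian $4f\bar f\neq0$. By the implicit function theorem, it can be solved for all small $(a,b)$. If $ab\ne0$ then $T,\bar T<0$, and the off-diagonal entries $\pm ac$, $\pm bc$ of $A,B$ do not vanish.

At $a=b=0$, we have $F=\ell^{n_1}\ot\bar\ell^{n_2}$. Here, $\ell$ and $\bar\ell$ map $e_1$ to $e_2$ and are conjugate to rotations by $\pi/2m_1$ and $\pi/2m_2$. The patches therefore tile $Q_0$ exactly once. For all parameters, $F_1(e_1\ot\eta)$ is proportional to $F(e_2\ot\eta)$, and similarly for $F_2$. Hence, the patches define a continuous map of a fixed torus. As $(a,b)\to0$, this map converges to the inclusion of $Q_0$ in $C^1$ on every face. It is thus a Lipschitz small perturbation of an embedding, and is itself an embedding.
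\end{proof}

\end{document}
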